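\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bilinear Riesz means via the heat kernel]{Bilinear Riesz means on the
Heisenberg group via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Wang on the
$L^{p_1}\times L^{p_2}\to L^p$ boundedness of the bilinear Riesz means
$S^\alpha$ on the Heisenberg group. We write $S^\alpha(f,g)$ as an integral of
products of two solutions of the heat equation at complex time. One estimate
for a linear square function then gives all exponents
$1\le p_1,p_2\le\infty$, $1/p=1/p_1+1/p_2$, at once. The proof uses neither
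bilinear kernel estimates nor bilinear interpolation.
\end{abstract}

\maketitle

\section{Introduction}

The bilinear Bochner-Riesz operator on $\mathbb{R}^n$ is the bilinear Fourier
multiplier with symbol $(1-|\xi|^2-|\eta|^2)_+^\alpha$. Bernicot et al.\
\cite{BGSY} studied how large $\alpha$ must be for it to map
$L^{p_1}\times L^{p_2}$ into $L^p$, where $1/p=1/p_1+1/p_2$. On the Heisenberg
group $\Hn$, the spectral projections $P_\lambda$ of the sublaplacian $\cL$,
described by Strichartz \cite{Str}, lead to the analogous operator
\begin{equation}\label{def}
S^\alpha(f,g)=\int_0^\infty\!\!\int_0^\infty(1-\lambda_1-\lambda_2)_+^\alpha\,
P_{\lambda_1}f\,P_{\lambda_2}g\,d\mu(\lambda_1)\,d\mu(\lambda_2).
\end{equation}

Liu and Wang \cite{LW} found a sufficient smoothness index for $S^\alpha$ in
each of five regions which together cover $1\le p_1,p_2\le\infty$. They
decompose the multiplier dyadically, split each bilinear kernel into four parts
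and each function into three, and give separate arguments for $p_1,p_2\le2$ and
for the triples $(1,\infty,1)$, $(\infty,\infty,\infty)$ and $(2,\infty,2)$.
Bilinear interpolation supplies the other exponents. Bagchi, Molla and Singh
\cite{BMS} treated M\'etivier groups with the additional help of weighted
Plancherel estimates. On $\Hn$ their index is smaller than that of \cite{LW}
for $p>1$ and is the same for $p\le1$. Singh \cite{Singh} obtained further
improvements for $2\le p_1,p_2<\infty$ through Stein's square function.

The aim of this article is a simple proof of the whole theorem of \cite{LW}. It
rests on three observations. First, the multiplier depends only on
$\lambda_1+\lambda_2$, so $S^\alpha(f,g)$ is exactly an integral of the products
$e^{-(1+i\tau)\cL}f\cdot e^{-(1+i\tau)\cL}g$ against a weight of size
$(1+|\tau|)^{-\alpha-1}$. Second, the kernel of $e^{-(1+i\tau)\cL}$ is
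concentrated in a ball of radius about $1+|\tau|$. Third, these kernels are
almost orthogonal as $\tau$ varies, because their inner products are values of
the heat kernel at the origin. The third observation replaces the computations
with twisted convolutions in \cite{LW}. What remains is H\"older's inequality
on a ball, which works in the same way in all five regions. For $p>2$ the
resulting index is smaller than that of \cite{LW}, but it is larger than that
of \cite{BMS}. We claim a simpler proof and no new range of boundedness.

The ingredients have the following sources. Bounding bilinear Bochner-Riesz
means by products of square functions is an idea of Jeong, Lee and Vargas
\cite{JLV}, whose decomposition also uses Fourier inversion in
$|\xi|^2+|\eta|^2$; see also \cite{JS,Singh}. Expressing a multiplier through
$e^{-(1+i\tau)\cL}$ is standard in the linear theory; see Duong, Ouhabaz and
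Sikora \cite{DOS}. The extension of Gaussian bounds to complex time by the
Phragm\'en-Lindel\"of principle is due to Davies \cite[Section 3.4]{Dav}; see
also \cite{CS}. Lemma \ref{global} is a smoothing estimate in the sense of Kato
\cite{Kato}, proved by the usual duality argument. The relation between such
estimates and Stein's square function appears in \cite{LRS}. Localization to
balls goes back to Fefferman \cite{Fef} and has a bilinear form in \cite{BGSY}.
We take from \cite{LW} the device of integrating over the centre of the ball.
No result of these papers is assumed. About $\cL$ we quote only its spectral
decomposition and the Gaussian upper bound for its heat kernel at real time.

Section 2 records these two facts and states the Main Theorem. Section 3
contains pointwise estimates for the heat kernel and for $S^\alpha$. The square
function is estimated in Section 4, and the Main Theorem is proved in
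Section 5.

\section{Preliminaries}

We write $a_+=\max(a,0)$. The letters $C$ and $c$ denote positive constants
which may depend on $n$, $\alpha$, the Lebesgue exponents and the parameter
$\gamma$ of Section 4, and on nothing else.

We realize $\Hn$ as $\mathbb{C}^n\times\mathbb{R}$, with Lebesgue measure and
the product $(z,t)(z',t')=(z+z',t+t'+\frac12\Im(z\cdot\overline{z'}))$. The
norm $|(z,t)|=(\frac1{16}|z|^4+t^2)^{1/4}$ defines a metric
$d(x,y)=|y^{-1}x|$. Its balls satisfy $|B(y,\rho)|=|B(0,1)|\rho^Q$, where
$Q=2n+2$. Convolution is given by $f*g(x)=\int f(v)g(v^{-1}x)\,dv$. With
$z_j=x_j+iy_j$, the sublaplacian is the nonnegative self-adjoint operator
\[
\cL=-\sum_{j=1}^n\Big[\big(\partial_{x_j}+\tfrac12y_j\partial_t\big)^2
+\big(\partial_{y_j}-\tfrac12x_j\partial_t\big)^2\Big].
\]

Let $\varphi_k(z)=L_k^{n-1}(\frac12|z|^2)e^{-|z|^2/4}$, where $L_k^{n-1}$ is the
Laguerre polynomial. For $\lambda>0$ put
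$d\mu(\lambda)=(2\pi)^{-n-1}\lambda^n\,d\lambda$ and
$P_\lambda f=f*E_\lambda$, where
\[
E_\lambda(z,t)=2\sum_{k=0}^\infty(2k+n)^{-n-1}
\cos\Big(\frac{\lambda t}{2k+n}\Big)\,
\varphi_k\Big(\sqrt{\frac{\lambda}{2k+n}}\,z\Big).
\]
The spectral decomposition of $\cL$ (see \cite{Str,Than}) states that
\[
m(\cL)f=\int_0^\infty m(\lambda)P_\lambda f\,d\mu(\lambda)
\]
for $f\in L^1\cap L^2$ and bounded $m\in L^1(\mu)$. The classical inequality
$|\varphi_k|\le\varphi_k(0)=\binom{k+n-1}{k}$ (see \cite[22.14.13]{AS}) shows
that the series for $E_\lambda$ converges uniformly, and that
\begin{equation}\label{E}
|E_\lambda(x)|\le E_\lambda(0)=A_n,
\end{equation}
where $A_n<\infty$ does not depend on $\lambda$. In particular, \eqref{def}
converges absolutely for $f,g\in L^1$ and $\alpha\ge0$.

For $\Re\zeta>0$ we therefore have $e^{-\zeta\cL}f=f*h_\zeta$, with the heat
kernel
\[
h_\zeta(x)=\int_0^\infty e^{-\zeta\lambda}E_\lambda(x)\,d\mu(\lambda).
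\]
It is continuous in $(\zeta,x)$ and holomorphic in $\zeta$, and \eqref{E} gives
\begin{equation}\label{sup}
|h_\zeta(x)|\le c_n(\Re\zeta)^{-n-1},\qquad h_\zeta(0)=c_n\zeta^{-n-1}.
\end{equation}
At real time we have the Gaussian bound: for some $b>0$,
\begin{equation}\label{gauss}
0\le h_s(x)\le Cs^{-Q/2}e^{-b|x|^2/s},\qquad s>0,\ x\in\Hn.
\end{equation}
See \cite[Theorem IV.4.2]{VSC}, where the equivalent Carnot-Carath\'eodory norm
is used. In particular $h_{s+i\tau}=e^{-i\tau\cL}h_s\in L^2$. Since $E_\lambda$
is real and $E_\lambda(x^{-1})=E_\lambda(x)$, we have
$\overline{h_\zeta(x)}=h_{\bar\zeta}(x)=h_{\bar\zeta}(x^{-1})$. The semigroup law
and \eqref{sup} now yield
\begin{equation}\label{inner}
\langle h_\zeta,h_\eta\rangle=h_\zeta*h_{\bar\eta}(0)
=c_n(\zeta+\bar\eta)^{-n-1},\qquad \Re\zeta,\ \Re\eta>0.
\end{equation}

We shall prove the following statement.

\begin{maintheorem}
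Let $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$, and put
\[
\alpha(p_1,p_2)=Q\Big(\frac1{p_1}-\frac12\Big)_+
+Q\Big(\frac1{p_2}-\frac12\Big)_+ +(Q-1)\Big(1-\frac1p\Big)_+ .
\]
For every $\alpha>\alpha(p_1,p_2)$, the operator $S^\alpha$ extends from
Schwartz functions to a bounded bilinear operator from
$L^{p_1}(\Hn)\times L^{p_2}(\Hn)$ to $L^p(\Hn)$.
\end{maintheorem}

In the five regions of \cite{LW} the index takes the following values. By
symmetry we list only $p_1\le p_2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
\text{region}&\text{exponents}&\alpha(p_1,p_2)\\ \hline
\text{I}&p_1,p_2\ge2,\ \ p\ge2&(Q-1)(1-\frac1p)\\
\text{II}&p_1,p_2\ge2,\ \ 1\le p\le2&(Q-1)(1-\frac1p)\\
\text{III}&p_1\le2\le p_2,\ \ p\ge1&Q(\frac12-\frac1{p_2})-(1-\frac1p)\\
\text{IV}&p_1\le2\le p_2,\ \ p\le1&Q(\frac1{p_1}-\frac12)\\
\text{V}&p_1,p_2\le2&Q(\frac1p-1)
\end{array}
\]
In regions II--V these are the indices of \cite{LW}. In region I the index of
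\cite{LW} is $Q(1-\frac1p)-\frac12$, which exceeds ours by
$\frac12-\frac1p\ge0$. Thus the statement above contains all five parts of the
Main Theorem of \cite{LW}.

\section{Pointwise estimates for the heat kernel and for $S^\alpha$}

\begin{lemma}\label{kernel}
For all $\tau\in\mathbb{R}$ and $x\in\Hn$,
\[
|h_{1+i\tau}(x)|\le C\exp\Big(-\frac{c|x|^2}{(1+|\tau|)^2}\Big).
\]
\end{lemma}

\begin{proof}
By conjugation we may assume $\tau\ge0$. Fix $x$ and consider the holomorphic
function
\[
\Phi(w)=h_{\frac12+w}(x)\exp\Big(\frac{b|x|^2}{2(w+i)}\Big)
\]
on the quadrant $\Re w\ge0$, $\Im w\ge0$. It is bounded there, by \eqref{sup}
and because $|w+i|\ge1$. On the imaginary half-axis the exponential has modulus
one, so $|\Phi|\le C$ by \eqref{sup}. For $w=s\ge0$ we have
\[
\Re\frac1{2(s+i)}=\frac{s}{2(s^2+1)}\le\frac1{s+\frac12},
\]
so $|\Phi(s)|\le C$ by \eqref{gauss}. These two constants do not depend on $x$.
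By the Phragm\'en-Lindel\"of principle, $|\Phi|\le C$ in the whole quadrant. Now
take $w=\frac12+i\tau$, for which
$\Re\frac1{2(w+i)}=\big(1+4(1+\tau)^2\big)^{-1}$.
\end{proof}

By Lemma \ref{kernel}, for any $f\in L^q$, $1\le q\le\infty$, and $T\ge1$ we
can define
\[
U_\tau f=f*h_{1+i\tau},\qquad
G_Tf(x)=\Big(\frac1T\int_{-T}^{T}|U_\tau f(x)|^2\,d\tau\Big)^{1/2}.
\]

\begin{lemma}\label{factor}
If $\alpha>0$ and $f,g\in L^1$, then
\begin{equation}\label{formula}
S^\alpha(f,g)=\frac{\Gamma(\alpha+1)}{2\pi}\int_{\mathbb{R}}
\frac{e^{1+i\tau}}{(1+i\tau)^{\alpha+1}}\,U_\tau f\;U_\tau g\,d\tau .
\end{equation}
Moreover, for any $f\in L^{p_1}$ and $g\in L^{p_2}$ we have pointwise
\begin{equation}\label{dom}
\int_{\mathbb{R}}\frac{|U_\tau f|\,|U_\tau g|}{|1+i\tau|^{\alpha+1}}\,d\tau
\le C\sum_{j=0}^\infty2^{-j\alpha}\,G_{2^j}f\;G_{2^j}g .
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $u_+^\alpha e^{-u}$ has the integrable Fourier transform
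$\Gamma(\alpha+1)(1+i\tau)^{-\alpha-1}$. By Fourier inversion,
\[
u_+^\alpha=\frac{\Gamma(\alpha+1)}{2\pi}\int_{\mathbb{R}}
\frac{e^{(1+i\tau)u}}{(1+i\tau)^{\alpha+1}}\,d\tau,\qquad u\in\mathbb{R}.
\]
Insert this in \eqref{def} with $u=1-\lambda_1-\lambda_2$. Since
$|P_\lambda f|\le A_n\|f\|_1$, and likewise for $g$, the triple integral
converges absolutely. Fubini's theorem gives \eqref{formula}. The bound
\eqref{dom} follows from
\[
|1+i\tau|^{-\alpha-1}\le C\sum_{j=0}^\infty2^{-j(\alpha+1)}
\chi_{[-2^j,2^j]}(\tau)
\]
and the Cauchy-Schwarz inequality in $\tau$.
\end{proof}

\section{Boundedness of the square function $G_T$}

We begin with an estimate on the whole group.

\begin{lemma}\label{global}
If $1\le q\le2\le r\le\infty$ and $T\ge1$, then
\[
\|G_Tf\|_r\le CT^{\frac1r-\frac12}\|f\|_q .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume $f\in L^1\cap L^2$. Put
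$F=f*h_{1/2}$. Since $h_{1/2}\in L^1\cap L^2$, Young's inequality gives
$\|F\|_2\le C\|f\|_q$. Also
\[
U_\tau f=e^{-(\frac12+i\tau)\cL}F=F*h_{\frac12+i\tau}.
\]
Hence $\|U_\tau f\|_2\le\|F\|_2$ and $\|G_Tf\|_2\le\sqrt2\,\|F\|_2$, which is the
case $r=2$.

For $r=\infty$, let $a\in L^2(-T,T)$ and
$K=\int_{-T}^Ta(\tau)h_{\frac12+i\tau}\,d\tau$. By \eqref{inner},
\[
\|K\|_2^2\le c_n\int_{-T}^T\int_{-T}^T
\frac{|a(\tau)|\,|a(\sigma)|}{|1+i(\tau-\sigma)|^{n+1}}\,d\tau\,d\sigma
\le C\|a\|_2^2,
\]
because $|1+i\tau|^{-n-1}$ is integrable on $\mathbb{R}$. Thus, for every $x$,
\[
\Big|\int_{-T}^Ta(\tau)\,U_\tau f(x)\,d\tau\Big|=|F*K(x)|
\le C\|F\|_2\|a\|_2 .
\]
Taking the supremum over $\|a\|_2=1$, we get $G_Tf(x)\le CT^{-1/2}\|F\|_2$. The
other values of $r$ follow from
$\|G_Tf\|_r\le\|G_Tf\|_2^{2/r}\|G_Tf\|_\infty^{1-2/r}$.
\end{proof}

We next localize this estimate. Fix $\gamma>0$. Given $T\ge1$ and $y\in\Hn$,
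put
\[
\rho=T^{1+\gamma},\qquad f_y(v)=e^{-d(v,y)/\rho}f(v).
\]

\begin{lemma}\label{local}
If $1\le q\le\infty$, $2\le r\le\infty$ and $f\in L^q$, then
\[
\|G_Tf\|_{L^r(B(y,\rho))}\le
CT^{\frac1r-\frac12}\,\rho^{Q(\frac12-\frac1q)_+}\,\|f_y\|_q .
\]
\end{lemma}

\begin{proof}
Write $f=f'+f''$ with $f'=f\chi_{B(y,2\rho)}$, so that
$G_Tf\le G_Tf'+G_Tf''$. Since $|f'|\le e^2|f_y|$, H\"older's inequality gives
\[
\|f'\|_{\min(q,2)}\le C\rho^{Q(\frac12-\frac1q)_+}\|f_y\|_q ,
\]
and Lemma \ref{global} gives the required bound for $G_Tf'$.

Now let $|\tau|\le T$ and $x\in B(y,\rho)$, and suppose that
$u=d(v,y)/\rho\ge2$. Then $d(x,v)\ge\rho u/2$ and $1+|\tau|\le2T$. By Lemma
\ref{kernel},
\[
|h_{1+i\tau}(v^{-1}x)|\le Ce^{-cT^{2\gamma}u^2}
\le Ce^{-cT^{2\gamma}/2}\,e^{-cu^2/2}\le CT^{-1/2}\rho^{-2Q}e^{-2u}.
\]
The $L^{q'}$ norm of $e^{-d(\cdot,y)/\rho}$ is $C\rho^{Q/q'}\le C\rho^Q$.
Therefore
\[
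|U_\tau f''(x)|\le CT^{-1/2}\rho^{-2Q}\int_{\Hn}|f_y(v)|\,e^{-d(v,y)/\rho}\,dv
\le CT^{-1/2}\rho^{-Q}\|f_y\|_q .
\]
The same bound holds for $G_Tf''(x)$. Hence
$\|G_Tf''\|_{L^r(B(y,\rho))}\le CT^{-1/2}\|f_y\|_q$, which suffices because
$T,\rho\ge1$.
\end{proof}

\section{Boundedness of $S^\alpha$ for $1\le p_1,p_2\le\infty$}

\begin{proof}[Proof of the Main Theorem]
Let $f\in L^{p_1}$ and $g\in L^{p_2}$, and keep the notation of Section 4. Put
$\bar p=\max(p,1)$ and
\[
\kappa=\frac1p-\frac1{\bar p}+\Big(\frac12-\frac1{p_1}\Big)_+
+\Big(\frac12-\frac1{p_2}\Big)_+ .
\]
Since $\frac1{p_i}+(\frac12-\frac1{p_i})_+=\frac12+(\frac1{p_i}-\frac12)_+$ and
$1-\frac1{\bar p}=(1-\frac1p)_+$, we have
\begin{equation}\label{index}
Q\kappa+\frac1{\bar p}-1=\alpha(p_1,p_2).
\end{equation}
On the ball $B=B(y,\rho)$, H\"older's inequality and Lemma \ref{local} with
$r=2\bar p$ give
\begin{equation}\label{ball}
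\begin{aligned}
\|G_Tf\,G_Tg\|_{L^p(B)}
&\le|B|^{\frac1p-\frac1{\bar p}}\,
\|G_Tf\|_{L^{2\bar p}(B)}\|G_Tg\|_{L^{2\bar p}(B)}\\
&\le CT^{\frac1{\bar p}-1}\rho^{Q\kappa}\,\|f_y\|_{p_1}\|g_y\|_{p_2}.
\end{aligned}
\end{equation}
For $0<q\le\infty$ and any measurable function $H$,
\[
\big\|\,\|H\|_{L^q(B(y,\rho))}\big\|_{L^q(dy)}=c\rho^{Q/q}\|H\|_q,\qquad
\big\|\,\|H_y\|_q\big\|_{L^q(dy)}=C\rho^{Q/q}\|H\|_q .
\]
This follows from Fubini's theorem and a dilation if $q<\infty$, and is
immediate if $q=\infty$. Take the $L^p(dy)$ norm in \eqref{ball} and apply
H\"older's inequality in $y$ on the right. The factors
$\rho^{Q/p}=\rho^{Q/p_1}\rho^{Q/p_2}$ cancel. By \eqref{index} and
$\rho=T^{1+\gamma}$, we obtain
\[
\|G_Tf\,G_Tg\|_p\le CT^{\alpha(p_1,p_2)+\gamma Q\kappa}\,
\|f\|_{p_1}\|g\|_{p_2}.
\]

Now let $\alpha>\alpha(p_1,p_2)$; in particular $\alpha>0$. Choose $\gamma>0$ so
small that $\varepsilon=\alpha-\alpha(p_1,p_2)-\gamma Q\kappa>0$. With
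$\theta=\min(p,1)$, the functional $\|\cdot\|_p^\theta$ is subadditive, so
\[
\Big\|\sum_{j=0}^\infty2^{-j\alpha}G_{2^j}f\,G_{2^j}g\Big\|_p
\le C\Big(\sum_{j=0}^\infty2^{-j\varepsilon\theta}\Big)^{1/\theta}
\|f\|_{p_1}\|g\|_{p_2}\le C\|f\|_{p_1}\|g\|_{p_2}.
\]
By \eqref{dom}, the integral in \eqref{formula} converges absolutely almost
everywhere and defines a bounded bilinear operator from the whole of
$L^{p_1}\times L^{p_2}$ to $L^p$, also when $p_1$ or $p_2$ is infinite. By Lemma
\ref{factor}, this operator agrees with \eqref{def} on Schwartz functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz, I. A. Stegun (eds.), \textit{Handbook of
Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BMS} S. Bagchi, Md N. Molla, J. Singh, \textit{Bilinear Bochner-Riesz
means on M\'etivier groups}, J. Funct. Anal. (2026); arXiv:2504.04359.

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song, L. Yan, \textit{The bilinear
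Bochner-Riesz problem}, J. Anal. Math. 127 (2015), 179--217.

\bibitem{CS} T. Coulhon, A. Sikora, \textit{Gaussian heat kernel upper bounds
via the Phragm\'en-Lindel\"of theorem}, Proc. Lond. Math. Soc. 96 (2008),
507--544.

\bibitem{Dav} E. B. Davies, \textit{Heat Kernels and Spectral Theory},
Cambridge University Press, 1989.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, A. Sikora, \textit{Plancherel-type
estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002),
443--485.

\bibitem{Fef} C. Fefferman, \textit{A note on spherical summation multipliers},
Israel J. Math. 15 (1973), 44--52.

\bibitem{JLV} E. Jeong, S. Lee, A. Vargas, \textit{Improved bound for the
bilinear Bochner-Riesz operator}, Math. Ann. 372 (2018), 581--609.

\bibitem{JS} K. Jotsaroop, S. Shrivastava, \textit{Maximal estimates for
bilinear Bochner-Riesz means}, Adv. Math. 395 (2022); arXiv:2010.06843.

\bibitem{Kato} T. Kato, \textit{Wave operators and similarity for some
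non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LRS} S. Lee, K. M. Rogers, A. Seeger, \textit{Improved bounds for
Stein's square functions}, Proc. Lond. Math. Soc. 104 (2012), 1198--1234.

\bibitem{LW} H. Liu, M. Wang, \textit{Bilinear Riesz means on the Heisenberg
group}, arXiv:1712.09238 (2017).

\bibitem{Singh} J. Singh, \textit{Stein's square function associated with the
Bochner-Riesz means on M\'etivier groups and its applications},
arXiv:2604.27931 (2026).

\bibitem{Str} R. S. Strichartz, \textit{$L^p$ harmonic analysis and Radon
transforms on the Heisenberg group}, J. Funct. Anal. 96 (1991), 350--406.

\bibitem{Than} S. Thangavelu, \textit{Harmonic Analysis on the Heisenberg
Group}, Progress in Mathematics 159, Birkh\"auser, 1998.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \textit{Analysis
and Geometry on Groups}, Cambridge University Press, 1992.

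\end{thebibliography}

\end{document}
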